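\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\mH}{\mathcal H}
\newcommand{\mV}{\mathcal V}
\newcommand{\mC}{\mathcal C}
\newcommand{\mI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathfrak e}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lusin approximation of every order in Malliavin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a Hilbert-valued Gaussian functional whose Malliavin derivatives up to order $k$ are integrable. We prove that, for every $\lambda>0$, $F$ coincides outside an event of probability at most $C_k\|F\|_{k,1}/\lambda$ with a functional of class $C^k$ whose derivatives up to order $k$ are bounded by $\lambda$ in Hilbert--Schmidt norm. The constant depends only on $k$. This is the infinite-dimensional form of the Calder\'on--Zygmund--Liu truncation theorem, for all orders and at the exponent $q=1$, where Meyer's inequalities fail. For $1<q<\infty$ the rate of approximation characterizes $\D^{k,q}$ and is equivalent to its norm. We deduce that $\D^{k,q}$ is a real interpolation space between $\D^{k,1}$ and $\D^{k,\infty}$, that Skorokhod integrals of every order satisfy a weak type inequality on $\D^{k,1}$, and that the Ramer--Kusuoka--\"Ust\"unel--Zakai change of variables formula extends to all shifts in $\D^{1,1}$. The Euclidean truncation theorem also holds with a constant independent of the dimension. The proof replaces Whitney cubes by the level sets of a scale function built from the Ornstein--Uhlenbeck semigroup, and gains integrability through an exit time estimate and reverse hypercontractivity.
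\end{abstract}

\section{Introduction}

We first fix the notation for Malliavin spaces. We then explain the approximation problem and its connection with the exponent $q=1$.

\subsection{Background and notation}

\subsubsection{Malliavin spaces}

Let $\mH$ and $\mV$ be real separable Hilbert spaces. Let $W$ be an isonormal Gaussian process over $\mH$, on a probability space $(\Omega,\mathcal F,\P)$ whose $\sigma$-field it generates. All Hilbert norms are written $|\cdot|$; on a tensor product this is the Hilbert--Schmidt norm. Fix an orthonormal basis $(e_i)$ of $\mH$. The class $\mathcal S_\mV$ consists of the variables $F=f(W(e_1),\dots,W(e_n))$, where $f$ takes values in a finite-dimensional subspace of $\mV$ and is smooth and bounded with all its derivatives. The Malliavin derivative $D^iF$ is the $\mH^{\otimes i}\otimes\mV$-valued variable represented by $\nabla^if$.

Throughout, $k\ge1$ is an integer. We put
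\[
|F|_k:=\sum_{i=0}^k|D^iF|,\qquad \|F\|_{k,q}:=\big\||F|_k\big\|_{L^q},
\]
so that $|F|_k$ is a random variable. For $q<\infty$ the space $\D^{k,q}(\mV)$ is the completion of $\mathcal S_\mV$ in this norm. By conditioning on finitely many coordinates one sees that it equals $\{F\in\D^{k,1}(\mV):|F|_k\in L^q\}$, and we take this as the definition for $q=\infty$.

We write $\delta$ for the adjoint of $D$, $N=\delta D$ for the number operator, and $P_t=e^{-tN}$ for the Ornstein--Uhlenbeck semigroup. A linear operator $T$ is \emph{local} if $TF=0$ a.s.\ on $\{F=0\}$. The operator $D$ is local on $\D^{1,1}$, and $\delta$ is local on $\D^{1,2}$ \cite[Propositions 1.3.15 and 1.3.16]{Nua06}.

\subsubsection{Functionals of class $C^k$}

Let $\mC^k(\mV)$ be the closure of $\mathcal S_\mV$ in the norm $\|\cdot\|_{k,\infty}$. Its elements are differentiable in the classical sense. Suppose that $(\Omega,\mH,\P)$ is an abstract Wiener space and that the basis is chosen with $W(e_i)\in\Omega^*$. Then each $G\in\mC^k(\mV)$ has a version that is $k$ times Fr\'echet differentiable along $\mH$ at every point, with $G,DG,\dots,D^kG$ bounded and uniformly continuous on the Banach space $\Omega$. Indeed, these properties pass to uniform limits.

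\subsection{Motivation and description of the main results}

For $1<q<\infty$, Meyer's inequalities identify $\D^{k,q}$ with $(I+N)^{-k/2}L^q$, and most of the theory of these spaces follows from that identification. At $q=1$ it is false. Addona, Muratori and Rossi \cite{AMR22} pointed out that even the equivalence of $\|\cdot\|_{k,1}$ with the graph norm of $D^k$ was then unclear, because the constants of the Euclidean arguments grow with the dimension. They proved the equivalence for $k=2$, and Wang \cite{Wan26} has proved it for every $k$. The larger question is whether some structure theorem can take the place of Meyer's inequalities and connect $\D^{k,1}$ with the rest of the scale.

On $\R^n$ there is such a theorem. A function in $W^{k,1}$ agrees, outside a set of measure $O(1/\lambda)$, with a function whose derivatives up to order $k$ are bounded by $\lambda$ \cite{CZ61,Liu77,AF84}. The proof rests on covering lemmas and on Whitney's extension theorem \cite{Whi34}. The former need a doubling measure, and the latter fails in Hilbert space at higher orders \cite{Wel73}.

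We show that the conclusion nevertheless holds in Malliavin spaces, for every order and every Hilbert target (Theorem \ref{thm:one}). Thus, on an event of probability close to one, integrable Malliavin derivatives are bounded classical derivatives. Local results proved under strong integrability or continuity assumptions can then be transferred to $\D^{k,1}$.

\section{Main results and outline of the paper}

\subsection{Statement of the main results}

No constant in this paper depends on $\mH$, on $\mV$, or on their dimensions.

\subsubsection{The case $q=1$}

\begin{theorem}\label{thm:one}
For every $k\ge1$ there is a constant $C_k$ with the following property. For all $F\in\D^{k,1}(\mV)$ and $\lambda>0$ there exists $G\in\mC^k(\mV)$ such that
\begin{equation}\label{eq:main}
\|G\|_{k,\infty}\le\lambda,\qquad \P(F\ne G)\le\frac{C_k}{\lambda}\,\|F\|_{k,1}.
\end{equation}
Moreover, for every $\eps>0$ there exists $G\in\mC^k(\mV)$ with $\P(F\ne G)<\eps$ and $\|F-G\|_{k,1}<\eps$.
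\end{theorem}

By locality, $D^iF=D^iG$ a.s.\ on $\{F=G\}$ for all $i\le k$. For real $F$, the results of \cite{AMR22,Wan26} allow one to replace $\|F\|_{k,1}$ in \eqref{eq:main} by the graph norm $\E|F|+\E|D^kF|$.

\subsubsection{The case $q\in(1,\infty)$}

For any $\mV$-valued random variable $F$ define
\[
\err(F,\lambda):=\inf\big\{\P(F\ne G):\ G\in\mC^k(\mV),\ \|G\|_{k,\infty}\le\lambda\big\}.
\]

\begin{theorem}\label{thm:q}
Let $k\ge1$ and $1<q<\infty$. A $\mV$-valued random variable $F$ belongs to $\D^{k,q}(\mV)$ if and only if the integral below is finite, and in that case
\begin{equation}\label{eq:equiv}
\|F\|_{k,q}^q\le q\int_0^\infty\lambda^{q-1}\err(F,\lambda)\,d\lambda\le C_{k,q}\|F\|_{k,q}^q .
\end{equation}
\end{theorem}

\subsubsection{Consequences}

Recall that $F\in\D^{k,q}_{\rm loc}(\mV)$ if there are events $\Omega_m$ increasing a.s.\ to $\Omega$, on each of which $F$ agrees with an element of $\D^{k,q}(\mV)$.

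\begin{corollary}[The Malliavin scale]\label{cor:scale}
The space $\D^{k,q}_{\rm loc}(\mV)$ is the same for all $q\in[1,\infty]$. For $1<q<\infty$,
\[
\big(\D^{k,1}(\mV),\D^{k,\infty}(\mV)\big)_{1-1/q,\,q}=\D^{k,q}(\mV),
\]
with constants of equivalence depending only on $k$ and $q$.
\end{corollary}

\begin{corollary}[Weak type inequalities]\label{cor:weak}
Let $\mV'$ be a separable Hilbert space, let $1<p<\infty$, and let $T:\D^{k,p}(\mV)\to L^p(\Omega;\mV')$ be linear, bounded and local. Then $T$ has a unique local linear extension from $\D^{k,1}(\mV)$ into the $\mV'$-valued random variables, and
\[
\P(|TF|>\lambda)\le C_k\|T\|\,\|F\|_{k,1}/\lambda .
\]
In particular, for every $k\ge1$,
\begin{equation}\label{eq:weakmeyer}
\P(|\delta^ku|>\lambda)\le\frac{C_k}\lambda\|u\|_{k,1},\qquad
\P(|N^kF|>\lambda)\le\frac{C_k}\lambda\|F\|_{2k,1}.
\end{equation}
\end{corollary}

Now let $(\Omega,\mH,\P)$ be an abstract Wiener space and let $u\in\D^{1,1}(\mH)$. Corollary \ref{cor:weak} defines $\delta u$. Fix Borel versions of $u$, $Du$ and $\delta u$, and put
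\[
\Phi(x):=x+u(x),\qquad \mathcal J_u:={\det}_2(I+Du)\,\exp\big(-\delta u-\tfrac12|u|^2\big),
\]
where $\det_2$ is the Carleman--Fredholm determinant.

\begin{corollary}[Change of variables for Sobolev shifts]\label{cor:area}
There is a Borel set $\Omega_0$ of probability one such that, for all Borel functions $f,g\ge0$,
\begin{equation}\label{eq:area}
\E\big[(f\circ\Phi)\,g\,|\mathcal J_u|\big]
=\int_\Omega f(x)\sum_{\substack{y\in\Omega_0,\ \Phi(y)=x\\ \mathcal J_u(y)\ne0}}g(y)\ \P(dx).
\end{equation}
In particular, if $I+Du$ is a.s.\ invertible, the law of $\Phi$ is absolutely continuous with respect to $\P$.
\end{corollary}

A null set must be removed here, since $u$ can be changed arbitrarily on one.

\begin{corollary}[The Euclidean case]\label{cor:euclid}
For $f\in W^{k,1}(\R^n,dx;\R^d)$ and $\lambda>0$ there is $g\in W^{k,\infty}_{\rm loc}(\R^n;\R^d)$ with $|\nabla^kg|\le\lambda$ a.e.\ such that $\{f\ne g\}$ has Lebesgue measure at most $C_k\lambda^{-1}\int|\nabla^kf|\,dx$. The constant is that of Theorem \ref{thm:one}.
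\end{corollary}

\begin{remark}
With constants depending on $n$, the Euclidean theory gives more: the exceptional set is controlled by the part of the derivatives that exceeds a fixed multiple of $\lambda$. We do not prove a dimension-free version of that refinement, and we do not try to optimize the growth of $C_k$.
\end{remark}

\subsection{Outline of the proof and two auxiliary results}\label{sec:outline}

All the work takes place on $\R^n$ with the standard Gaussian measure $\gamma$, for functions with values in a finite-dimensional space $\mV$. There we write $\E$ for the integral against $\gamma$ and $W^{k,q}$ for $\D^{k,q}(\mV)$. This is the usual space of functions whose weak derivatives up to order $k$ lie in $L^q(\gamma)$. The letter $C$ denotes a constant that depends only on $k$ and on the Lebesgue exponents involved.

The main step says that a change on a small set halves the mass of the large values of $|F|_k$, provided that the threshold is raised by a fixed factor.

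\begin{proposition}\label{prop:half}
There is $K=K(k)\ge2$ with the following property. If $F\in W^{k,1}$ and $\alpha:=\E(|F|_k-1)^+$, then there exists $G\in W^{k,1}$ with
\[
\gamma(F\ne G)\le K\alpha,\qquad \E(|G|_k-K)^+\le\alpha/2 .
\]
\end{proposition}

Iteration leads from $W^{k,1}$ to $W^{k,p}$ for some $p>1$. There Meyer's inequalities represent a function as $\mI h$, where $\mI:=(I+N)^{-k/2}$ and $h\in L^p$. The next result treats the bounded part of $h$.

\begin{proposition}\label{prop:bdd}
If $|h|\le1$, there exists $G\in W^{k,\infty}$ with $\|G\|_{k,\infty}\le C_k$ and
\[
\gamma(\mI h\ne G)\le C_{k,p}\,\E|h|^p\qquad\text{for all }p\in(1,\infty).
\]
\end{proposition}

The unbounded part of $h$ is small in $L^s$ for $s<p$, and a second iteration removes it. Both propositions are proved by smoothing at a scale that depends on the point and is zero outside a small set.

\subsection{Previous work}

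The closest results concern first derivatives. Ambrosio, Bru\`e and Trevisan \cite{ABT18} proved Lusin--Lipschitz estimates on Wiener space for $k=1$ and $q>1$, using the semigroup instead of averages on balls. Shaposhnikov \cite{Sha19} extended them to gradients in $L\log L$. For real functions, McShane's extension turns such an estimate into an approximant. This has no counterpart at higher orders. For the Hilbert-valued maps also treated in \cite{ABT18}, a Lipschitz bound controls only the operator norm of the derivative, while $\delta$ and $\det_2$ require the Hilbert--Schmidt norm. We know of no earlier version of Theorems \ref{thm:one} and \ref{thm:q} in infinite dimensions for $k\ge2$, at any exponent, nor for $k=1$ with a Hilbert--Schmidt bound on an infinite-dimensional target.

Following the Euclidean work of Ouyang, Spector and Stockdale \cite{OSS26}, obstacle problems have recently given dimension-free weak $(1,1)$ bounds for the Gaussian Riesz transforms of orders one and two \cite{CCLZ26,GM26}. Those of higher order are in general not of weak type $(1,1)$, even in a fixed dimension \cite{GMST99}. The inequalities \eqref{eq:weakmeyer} go in the opposite direction and hold at every order. Our proof uses no endpoint bound for Riesz transforms.

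The Euclidean model of Corollary \ref{cor:scale} is due to DeVore and Scherer \cite{DS79}. Formula \eqref{eq:area} goes back to Ramer \cite{Ram74} and Kusuoka \cite{Kus82}. \"Ust\"unel and Zakai \cite{UZ00} proved it for possibly non-invertible shifts that are continuously differentiable along $\mH$. We pass from their theorem to Sobolev shifts as Haj\l asz \cite{Haj93} does in $\R^n$.

Several ingredients are adapted from elsewhere. The scale function and the gluing in \S\ref{sec:glue} imitate the regularized distance and the extension operator of Whitney's theory. The kernel estimate in \S\ref{sec:bdd} is a higher-order relative of one in \cite{ABT18}. Inequality \eqref{eq:pseudo} is of the type used by Ledoux \cite{Led94}. Summing corrections of geometrically decreasing size is a standard device in Lusin-type theorems; see for instance \cite{Alb91}.

\subsection{Plan of the paper}

Section \ref{sec:main} derives the main results from Propositions \ref{prop:half} and \ref{prop:bdd}. Section \ref{sec:glue} contains the construction common to both propositions, which are proved in \S\ref{sec:bdd} and \S\ref{sec:half}. The Gaussian inequalities that we use are stated in Appendix \ref{app}.

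\section{Proofs of the main results}\label{sec:main}

We assume Propositions \ref{prop:half} and \ref{prop:bdd} in this section. The first two lemmas are set on $\R^n$. Put $p_*:=1+\log2/\log K$.

\begin{lemma}\label{lem:gain}
Let $1\le s\le p<p_*$, $F\in W^{k,s}$ and $\lambda>0$. There exists $G\in W^{k,p}$ with
\[
\gamma(F\ne G)+\lambda^{-p}\|G\|_{k,p}^p\le C\lambda^{-s}\|F\|_{k,s}^s .
\]
\end{lemma}

\begin{proof}
By homogeneity we take $\lambda=1$. Let $\alpha=\E(|F|_k-1)^+\le\|F\|_{k,s}^s$ and $F_0=F$. Applying Proposition \ref{prop:half} successively to $K^{-m}F_m$, we obtain $F_m\in W^{k,1}$ such that, with $E_m=\{F_{m+1}\ne F_m\}$,
\[
\E(|F_m|_k-K^m)^+\le2^{-m}\alpha,\qquad\gamma(E_m)\le K(2K)^{-m}\alpha .
\]
By locality,
\[
\|F_{m+1}-F_m\|_{k,1}\le2K^{m+1}\gamma(E_m)+2^{1-m}\alpha\le C2^{-m}\alpha .
\]
So $F_m$ converges in $W^{k,1}$ to some $G$, and $\gamma(G\ne F_m)\le C(2K)^{-m}\alpha$. Locality and Markov's inequality give $\gamma(|G|_k>2K^m)\le C(2K)^{-m}\alpha$. Since $K^{p-1}<2$,
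\[
\E\big[|G|_k^p;\,|G|_k>2\big]\le C\alpha\sum_{m\ge0}K^{mp}(2K)^{-m}\le C\alpha .
\]
Finally, $\E[|G|_k^p;\,|G|_k\le2]\le2^p\gamma(F\ne G)+2^p\E|F|_k^s$.
\end{proof}

\begin{lemma}\label{lem:weak}
If $1\le s<p_*$ and $F\in W^{k,s}$, then $\err(F,\lambda)\le C\lambda^{-s}\|F\|_{k,s}^s$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gain}, the case $s=1$ follows from any other. So let $1<s<p<p_*$ and $F\neq0$. We claim that there are $G\in C_b^\infty$ and $F'\in W^{k,s}$ with
\begin{equation}\label{eq:step}
\|G\|_{k,\infty}\le C\lambda,\qquad\|F'\|_{k,s}\le\tfrac14\|F\|_{k,s},\qquad
\gamma(F\ne G+F')\le C\lambda^{-s}\|F\|_{k,s}^s .
\end{equation}
Lemma \ref{lem:gain} and \eqref{eq:meyer} provide $h$ with
\[
\gamma(F\ne\mI h)+\lambda^{-p}\E|h|^p\le C\lambda^{-s}\|F\|^s_{k,s}.
\]
Let $h'=h\one_{\{|h|\le L\lambda\}}$ and $h''=h-h'$. By \eqref{eq:meyer},
\[
\|\mI h''\|_{k,s}^s\le C(L\lambda)^{s-p}\,\E|h|^p\le CL^{s-p}\|F\|_{k,s}^s .
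\]
Fix $L=L(k,s,p)\ge1$ so large that $\|\mI h''\|_{k,s}\le\frac18\|F\|_{k,s}$. Proposition \ref{prop:bdd}, applied to $h'/(L\lambda)$, gives $G'$ with $\|G'\|_{k,\infty}\le C\lambda$ and $\gamma(\mI h'\ne G')\le C\lambda^{-p}\E|h|^p$. The operator $P_t$ maps $W^{k,\infty}$ into $C_b^\infty$ without increasing the norm, and $P_tG'\to G'$ in $W^{k,s}$ as $t\downarrow0$. Hence \eqref{eq:step} holds with $G=P_tG'$ and $F'=\mI h''+G'-P_tG'$ when $t$ is small.

Now apply \eqref{eq:step} to $F'$ at level $\lambda/2$, then to the new remainder at level $\lambda/4$, and so on. The smooth functions obtained form a series that converges in $\mC^k$, with sum of norm at most $C\lambda$. The remainders tend to zero a.e. So $F$ equals the sum outside a set of measure at most
\[
C\sum_{m\ge0}(2^{-m}\lambda)^{-s}4^{-ms}\|F\|^s_{k,s}\le C\lambda^{-s}\|F\|_{k,s}^s .
\]
Replacing $\lambda$ by $\lambda/C$ finishes the proof.
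\end{proof}

We return to arbitrary $\mH$ and $\mV$. Since $\mC^k(\mV)$ is complete,
\begin{equation}\label{eq:subadd}
\err\Big(\sum_mF_m,\sum_m\lambda_m\Big)\le\sum_m\err(F_m,\lambda_m)
\end{equation}
whenever $\sum F_m$ converges a.s.\ and $\sum\lambda_m<\infty$. By density, each $F\in\D^{k,q}(\mV)$ with $q<\infty$ can be written
\begin{equation}\label{eq:series}
F=\sum_{m\ge1}F_m,\qquad F_m\in\mathcal S_\mV,\qquad\|F_m\|_{k,q}\le5\cdot4^{-m}\|F\|_{k,q}.
\end{equation}
The finite-dimensional results apply to every $F_m$, with the same constants.

\begin{proof}[Proof of Theorem \ref{thm:one}]
By \eqref{eq:subadd}, \eqref{eq:series} and Lemma \ref{lem:weak},
\[
\err(F,\lambda)\le\sum_{m\ge1}\err(F_m,2^{-m}\lambda)\le C\|F\|_{k,1}/\lambda .
\]
Doubling the constant gives \eqref{eq:main}. For the last assertion, write $F=F'+F''$ with $F'\in\mathcal S_\mV$ and $\|F''\|_{k,1}$ small. Let $G''$ be given by \eqref{eq:main} for $F''$ and $\lambda=1$, and put $G=F'+G''$. Then $\P(F\ne G)\le C\|F''\|_{k,1}$, and by locality $\|F-G\|_{k,1}\le\|F''\|_{k,1}+\P(F\ne G)$.
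\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q}]
Let $F\in\D^{k,q}(\mV)$. Locality gives $\P(|F|_k>\lambda)\le\err(F,\lambda)$, and hence the first inequality in \eqref{eq:equiv}. By \eqref{eq:series} and \eqref{eq:subadd} with $\lambda_m=2^{-m}\lambda$, it suffices to prove the second on $\R^n$.

If $\|G\|_{k,\infty}\le\lambda$, then $\err(G,2\lambda)\le\err(G-P_tG,\lambda)$, which tends to zero with $t$ by Lemma \ref{lem:weak}. So $\err(G,2\lambda)=0$. Write $F=\mI h$, split $h$ at height $\lambda$, and fix $1<s<\min\{q,p_*\}$. Proposition \ref{prop:bdd}, the observation just made, Lemma \ref{lem:weak} and \eqref{eq:meyer} give
\[
\err(F,C\lambda)\le C\lambda^{-q-1}\,\E\big[|h|^{q+1};|h|\le\lambda\big]+C\lambda^{-s}\,\E\big[|h|^s;|h|>\lambda\big].
\]
The integral of the right-hand side against $\lambda^{q-1}d\lambda$ is at most $C\E|h|^q\le C\|F\|_{k,q}^q$.

Conversely, suppose that the integral in \eqref{eq:equiv} is finite. For $m\ge0$ choose $G_m\in\mC^k(\mV)$ with $\|G_m\|_{k,\infty}\le2^m$ and $\sum2^{mq}\P(F\ne G_m)<\infty$. With $E_m=\{G_{m+1}\ne G_m\}$ we have $|G_{m+1}-G_m|_k\le2^{m+2}\one_{E_m}$, and
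\[
\Big(\sum_{m\ge l}2^m\one_{E_m}\Big)^q\le2^q\sum_{m\ge l}2^{mq}\one_{E_m}.
\]
So $(G_m)$ is Cauchy in $\D^{k,q}(\mV)$. It converges to $F$ in probability, whence $F\in\D^{k,q}(\mV)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scale}]
If $F\in\D^{k,1}_{\rm loc}(\mV)$, Theorem \ref{thm:one} gives $G_m\in\mC^k(\mV)$ with $\P(F\ne G_m)\le2^{-m}$. The events $\bigcap_{l\ge m}\{F=G_l\}$ show that $F\in\D^{k,\infty}_{\rm loc}(\mV)$.

Let $\mathsf K(t)=\inf_G(\|F-G\|_{k,1}+t\|G\|_{k,\infty})$. The interpolation norm of $F$ is the norm of $\mathsf K(t)/t$ in $L^q(0,\infty)$. This function dominates the decreasing rearrangement of $|F|_k$, which gives one inclusion. For the other, if $\|G\|_{k,\infty}\le\lambda$, then
\[
\|F-G\|_{k,1}\le\E(|F|_k-\lambda)^++2\lambda\P(F\ne G).
\]
So $\mathsf K(t)/t>2\lambda$ forces $t<\lambda^{-1}\E(|F|_k-\lambda)^++2\err(F,\lambda)$. Integrate this bound for the distribution function of $\mathsf K(t)/t$ against $\lambda^{q-1}d\lambda$ and use \eqref{eq:equiv}.
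\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
A local extension must satisfy $TF=TG$ on $\{F=G\}$ for each $G\in\mC^k(\mV)$. These prescriptions are consistent, and countably many such events cover $\Omega$ up to a null set. They therefore define a unique extension, which is linear and local. We may assume $\|T\|=1$. For $G$ as in \eqref{eq:main},
\[
\P(|TG|>\lambda)\le\lambda^{-p}\,\E|G|_k^p\le\lambda^{-1}\E|G|_k\le\lambda^{-1}\|F\|_{k,1}+\P(F\ne G).
\]
Adding $\P(F\ne G)$ gives the estimate. The operators $\delta^k$ and $N^k$ are local and bounded from $\D^{k,2}$ and $\D^{2k,2}$, respectively, into $L^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:area}]
We use the theorem of \"Ust\"unel and Zakai \cite[Chapter 3]{UZ00}: if, for every $x$, the map $h\mapsto u(x+h)$ is Fr\'echet differentiable on $\mH$, with derivative continuous in Hilbert--Schmidt norm, then \eqref{eq:area} holds with $\Omega_0=\Omega$. This covers all shifts in $\mC^1(\mH)$.

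By Theorem \ref{thm:one} and locality, there are $u_m\in\mC^1(\mH)$ and disjoint Borel sets $B_m$, whose union $\Omega_0$ has probability one, such that $u=u_m$ and $\mathcal J_u=\mathcal J_{u_m}$ everywhere on $B_m$. Apply the quoted theorem to $u_m$, $f$ and $g\one_{B_m}$, and sum over $m$. For the last assertion take $g=1$ and let $f$ be the indicator of a null set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euclid}]
Apply Theorem \ref{thm:one} on $(\R^n,\gamma)$ to $x\mapsto\eps^kf(x/\eps)$ and undo the scaling. This gives $g_\eps\in C^k$ with $|\nabla^kg_\eps|\le\lambda$ and
\[
\int_{\{f\ne g_\eps\}}e^{-\eps^2|y|^2/2}\,dy\le\frac{C_k}\lambda\sum_{i=0}^k\eps^{k-i}\int|\nabla^if|\,dy .
\]
Hence there is a ball in which, for all small $\eps$, we have $|g_\eps|\le1$ on a subset of measure at least one. The Taylor polynomial of $g_\eps$ of degree $k-1$ at the origin differs from $g_\eps(y)$ by at most $\lambda|y|^k$. It is thus uniformly bounded on that subset, and so its coefficients stay bounded as $\eps\downarrow0$. A subsequence of $(g_\eps)$ therefore converges locally uniformly to some $g$ with $|\nabla^kg|\le\lambda$. Fatou's lemma gives the bound on $\{f\ne g\}$.
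\end{proof}

\section{Smoothing at a variable scale}\label{sec:glue}

From now on we work on $\R^n$, as in \S\ref{sec:outline}. For $j\ge0$ let
\[
r_j:=2^{-j},\qquad t_j:=r_j^2,\qquad R_j:=\int_0^\infty e^{-s}P_{st_j}\,ds .
\]
The Hilbert--Schmidt norm is multiplicative under tensor products and invariant under permutations of the factors. So the product rule and the chain rule produce no dimensional constants.

\subsection{A dyadic decomposition}

Fix $\mu\in C_c^\infty((1,2))$ with $\int\mu=1$ and $\int s^l\mu(s)\,ds=0$ for $1\le l\le k$. For $F\in W^{k,1}$ set
\[
S_jF:=\int\mu(s)P_{st_j}F\,ds,\qquad d_0:=S_0F,\qquad d_j:=S_jF-S_{j-1}F\quad(j\ge1).
\]
By \eqref{eq:comm},
\begin{equation}\label{eq:Sj}
S_jF\to F\ \text{ in }W^{k,1},\qquad|S_jF|_k\le CR_j|F|_k .
\end{equation}
The moments of $\sigma_0(s):=\mu(s)-\frac14\mu(s/4)$ of orders $0,\dots,k$ vanish. So for $m\le k$ we can write $\sigma_0=\sigma_m^{(m)}$ with $\sigma_m\in C_c^\infty((1,8))$.

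The next lemma expresses the derivatives of $d_j$ through divergences. This matters because $\delta^lP_t$ has a dimension-free bound on $L^1$; see \eqref{eq:weighted}.

\begin{lemma}\label{lem:dj}
For $j\ge0$ and $0\le i\le k$ there are tensor fields $w_{j,i,l}$ such that
\[
r_j^{i-k}D^id_j=\sum_{l=0}^{k-i}r_j^l\,\delta^lP_{t_j}w_{j,i,l},\qquad|w_{j,i,l}|\le CR_j|F|_k .
\]
\end{lemma}

\begin{proof}
Let $j\ge1$ and $m=k-i$, and suppose first that $F\in C_b^\infty$. Integration by parts in $s$ gives
\[
d_j=\int\sigma_0(s)P_{st_j}F\,ds=t_j^m\int\sigma_m(s)P_{st_j}N^mF\,ds .
\]
By \eqref{eq:comm} we have $D^iN^m=(N+i)^mD^i=\sum_{l\le m}c_l\,\delta^lD^{l+i}$, where the $c_l$ depend only on $i$ and $k$. The formula follows, again by \eqref{eq:comm}, with
\[
w_{j,i,l}=c_l\,r_j^{m-l}\int\sigma_m(s)\,e^{-(i+l)st_j}P_{(s-1)t_j}D^{i+l}F\,ds .
\]
It extends to $F\in W^{k,1}$ by density. The bound holds because $i+l\le k$, $r_j\le1$ and $0<s-1<7$. For $j=0$ take $w_{0,i,0}=\int\mu(s)e^{-is}P_{s-1}D^iF\,ds$ and let the other fields be zero.
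\end{proof}

\subsection{A scale function}

\begin{lemma}\label{lem:scale}
Let $\beta_l$, $l\ge0$, be smooth real functions with $|D^i\beta_l|\le Br_l^{-i}$ on $\{\beta_l\le\frac12\}$ for $1\le i\le k+1$. Then there is a continuous function $\theta\ge0$ with the following properties.
\begin{itemize}
\item[(a)] $\{\theta>0\}=\bigcup_l\{\beta_l>\frac14\}$.
\item[(b)] If $\theta(x)<r_l$, then $\beta_l(x)<\frac12$.
\item[(c)] Let $\psi$ be smooth on $[0,\infty)$ and constant near $0$ and near $\infty$. For each $\eps>0$ the function $\psi(\theta/\eps)$ is of class $C^{k+1}$, and $|D^i[\psi(\theta/\eps)]|\le C_{k,B,\psi}\,\eps^{-i}$ for $0\le i\le k+1$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof constants may also depend on $B$. Let $b=k+2$. Choose a smooth $\phi_0:\R\to[0,1]$ that vanishes exactly on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Then $\phi:=\phi_0^{2b^2}$ satisfies $|\phi^{(i)}|\le C\phi^{1-1/(2b)}$ for $i\le b$. Define
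\[
\Theta:=\sum_{l\ge0}r_l^b\,\phi(\beta_l),\qquad\theta:=\Theta^{1/b}.
\]
Properties (a) and (b) are immediate. For $1\le i\le k+1$ the chain rule gives
\[
|D^i[\phi(\beta_l)]|\le Cr_l^{-i}\phi(\beta_l)^{1-1/(2b)},
\]
so the series converges in $C^{k+1}$. Since $\phi(\beta_l)\le\min\{1,(\theta/r_l)^b\}$, at points where $\theta>0$ we obtain
\[
|D^i\Theta|\le C\sum_{r_l\le\theta}r_l^{b-i}+C\,\theta^{b-1/2}\sum_{r_l>\theta}r_l^{1/2-i}\le C\theta^{b-i}.
\]
Finally, $\psi(\theta/\eps)=\tilde\psi(\Theta/\eps^b)$ with $\tilde\psi(s)=\psi(s^{1/b})$. The function $\tilde\psi$ is smooth, and its derivatives contribute only where $\theta$ is comparable to $\eps$. There $|D^i(\Theta/\eps^b)|\le C_\psi\eps^{-i}$, and (c) follows.
\end{proof}

In both applications $B$ will depend only on $k$. Given $\theta$ and $\varrho\in(0,1)$, define the \emph{layers}
\[
\Lambda_j(c):=\{\varrho r_j/c\le\theta\le c\varrho r_j\},\qquad\Lambda_j:=\Lambda_j(2).
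\]
They lie in $\{\theta>0\}$, and each point belongs to at most five of the sets $\Lambda_j(5)$.

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
Let $F\in W^{k,1}$, let $\theta$ be as in Lemma \ref{lem:scale}, and suppose that
\[
\Gamma:=\sum_{j\ge0}\one_{\Lambda_j}\Big(|S_jF|_k+\varrho^{-k}\sum_{i<k}r_j^{i-k}|D^id_j|\Big)
\]
is integrable. Then there is $G\in W^{k,1}$ such that $G=F$ a.e.\ on $\{\theta=0\}$ and
\[
|G|_k\le\one_{\{\theta=0\}}|F|_k+C_{k,B}\,\Gamma .
\]
\end{lemma}

\begin{proof}
Fix a smooth nonincreasing $\psi$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Let $\chi_j=\psi(\theta/(\varrho r_j))$ and $G_J=\sum_{j\le J}\chi_jd_j\in W^{k,1}$. For $m\le k$, summation by parts gives
\[
D^mG_J=\chi_JD^mS_JF+\sum_{j<J}(\chi_j-\chi_{j+1})D^mS_jF+\sum_{j\le J}\big(D^m(\chi_jd_j)-\chi_jD^md_j\big).
\]
The first term tends to $\one_{\{\theta=0\}}D^mF$ in $L^1$, by \eqref{eq:Sj}. The function $\chi_j-\chi_{j+1}$ and all derivatives of $\chi_j$ vanish outside $\Lambda_j$. By Lemma \ref{lem:scale}(c), the $j$-th term of the last sum is bounded by $C\one_{\Lambda_j}\sum_{i<m}(\varrho r_j)^{i-m}|D^id_j|$. So the norms of the terms in the two sums add up to at most $C\Gamma$. Hence $G_J$ converges in $W^{k,1}$, and its limit has the stated properties.
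\end{proof}

\section{Potentials of bounded functions: proof of Proposition \ref{prop:bdd}}\label{sec:bdd}

We have $F:=\mI h=\int_0^\infty\omega(s)P_sh\,ds$, where $\omega$ is the probability density on $(0,\infty)$ proportional to $s^{k/2-1}e^{-s}$. Thus $|F|\le1$, and $F\in W^{k,p}$ for all $p<\infty$ by \eqref{eq:meyer}. We claim that
\begin{equation}\label{eq:djbdd}
|D^id_j|\le Cr_j^{k-i}\qquad(j\ge0,\ 0\le i\le2k+1).
\end{equation}
For $j=0$ this follows from \eqref{eq:grad}. Let $j\ge1$ and $t=t_j$. Then $d_j=\int(\nu*\omega)(s)P_sh\,ds$, where
\[
\nu(s)=t^{-1}\sigma_0(s/t)=t^k\frac{d^k}{ds^k}\big[t^{-1}\sigma_k(s/t)\big].
\]
With $\psi$ as in the last proof, write $\omega=\omega_1+\omega_2$, where $\omega_1(s)=\psi(s/t)\omega(s)$. Then $\int\omega_1\le Ct^{k/2}$, while $\omega_2$ is smooth on $\R$ and $|\omega_2^{(k)}(s)|\le Cs^{-k/2-1}\one_{\{s\ge t\}}$. Hence
\[
\int|\nu*\omega|\le C\int\omega_1+Ct^k\int|\omega_2^{(k)}|\le Ct^{k/2}.
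\]
Since $\nu*\omega$ vanishes for $s<t$, \eqref{eq:grad} gives \eqref{eq:djbdd}.

Summing \eqref{eq:djbdd}, we find $|D^iS_lF|\le C$ for $i<k$. The fields $g_l:=D^kS_lF$ satisfy $|D^ig_l|\le Cr_l^{-i}$ for $1\le i\le k+1$. So Lemma \ref{lem:scale} applies to $\beta_l:=|g_l|^2$. Take $\varrho=\frac14$. On $\Lambda_j$ we have $\theta<r_j$, hence $|g_j|\le1$ and $|S_jF|_k\le C$. Together with \eqref{eq:djbdd} this gives $\Gamma\le C$. On $\{\theta=0\}$ we have $|g_l|\le\frac12$ for all $l$, so $|F|_k\le C$ a.e.\ there by \eqref{eq:Sj}.

Lemma \ref{lem:glue} now yields $G$ with $|G|_k\le C$ and $G=F$ on $\{\theta=0\}$. Finally, $\sup_l|g_l|\le CP_*|D^kF|$, where $P_*$ is the maximal operator in \eqref{eq:max}. By \eqref{eq:max} and \eqref{eq:meyer},
\[
\gamma(\theta>0)=\gamma\big(\sup_l|g_l|>\tfrac12\big)\le C\,\E|D^kF|^p\le C\,\E|h|^p .
\]
This proves Proposition \ref{prop:bdd}.\qed

\section{Halving the excess: proof of Proposition \ref{prop:half}}\label{sec:half}

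We shall apply Lemma \ref{lem:glue}, and we must make the unbounded part of $\Gamma$ small in $L^1$. An exit time estimate does this for the terms $|S_jF|_k$ when $\varrho$ is small. The other terms then carry the large factor $\varrho^{-k}$. However, they have one derivative to spare, and a Poincar\'e inequality on thin sets compensates for this factor.

Fix a Borel version of $u:=(|F|_k-1)^+$, so that $\E u=\alpha$. Define
\[
U:=\{\sup_jR_ju>1\},\qquad A:=\R^n\setminus U .
\]
Each $P_su$ is continuous, so $R_ju$ is lower semicontinuous and $U$ is open. By \eqref{eq:max}, and because $R_ju\to u$ in $L^1$,
\begin{equation}\label{eq:U}
\gamma(U)\le C\alpha,\qquad|F|_k\le2\ \text{ a.e.\ on }A .
\end{equation}

\subsection{An exit time estimate and a Poincar\'e inequality}

\begin{lemma}\label{lem:exit}
There are integrable functions $u_j\ge0$ such that $R_j|F|_k\le2+u_j$ and
\[
\sum_{j\ge0}\E\big[u_j\,P_{at_j}\one_A\big]\le C\sqrt a\,\alpha\qquad(0<a\le3).
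\]
\end{lemma}

\begin{proof}
Let $(X_t)$ be the Ornstein--Uhlenbeck process with semigroup $P_t$. Write $\mathbf E_x$ and $\mathbf E_\gamma$ for expectations when it starts from $x$ or from $\gamma$. Let $\zeta=\inf\{t\ge0:X_t\in A\}$ and
\[
u_j(x):=\int_0^\infty e^{-s}\,\mathbf E_x\big[u(X_{st_j});\,st_j<\zeta\big]\,ds\le R_ju(x).
\]
As $A$ is closed, $X_\zeta\in A$ on $\{\zeta<\infty\}$. The strong Markov property gives
\[
R_ju(x)=u_j(x)+\mathbf E_x\big[e^{-\zeta/t_j}R_ju(X_\zeta);\,\zeta<\infty\big]\le u_j(x)+1 .
\]
Since $|F|_k\le1+u$, this proves the first assertion.

The stationary process is reversible, and the event $\{t<\zeta\}=\{X_{[0,t]}\subset U\}$ is invariant under reversal of $[0,t]$. Using this and the Markov property, we get
\begin{align*}
\E\big[u_jP_{at_j}\one_A\big]
&=\int_0^\infty e^{-s}\,\mathbf E_\gamma\big[u(X_0);\,st_j<\zeta,\ X_{(s+a)t_j}\in A\big]\,ds\\
&\le\mathbf E_\gamma\Big[u(X_0)\int_0^\infty e^{-s}\one_{\{s<\zeta/t_j\le s+a\}}\,ds\Big].
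\end{align*}
The inner integral vanishes if $\zeta=\infty$. Otherwise, with $z_j=4^j\zeta$, it is at most
\[
\min\{a,z_j\}\,e^{a-z_j}\le e^3\sqrt a\,\sqrt{z_j}\,e^{-z_j}.
\]
The sum $\sum_j\sqrt{z_j}\,e^{-z_j}$ is bounded by an absolute constant, and $\mathbf E_\gamma u(X_0)=\alpha$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $T$ be a Borel set with $P_t\one_T\le2^{-M}$ on $T$, where $t>0$ and $M\ge1$. If $v\in W^{1,1}$ is nonnegative and vanishes outside $T$, then
\[
\E v\le2\sqrt{2t/M}\ \E|Dv| .
\]
\end{lemma}

\begin{proof}
For $y>0$ let $E=\{v>y\}\subset T$. By the spectral theorem and H\"older's inequality,
\[
\E[\one_EP_{t/M}\one_E]\le\gamma(E)^{1-1/M}\,\E[\one_EP_t\one_E]^{1/M}\le\gamma(E)/2 .
\]
So $\gamma(E)\le2\,\E|\one_E-P_{t/M}\one_E|$. Now $\one_E$ is the limit in $L^1$ of $\min\{1,(v-y)^+/\eps\}$ as $\eps\downarrow0$. By \eqref{eq:pseudo},
\[
\gamma(v>y)\le2\sqrt{2t/M}\ \liminf_{\eps\downarrow0}\eps^{-1}\E\big[|Dv|;\,y<v<y+\eps\big].
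\]
Integrate in $y$ and use Fatou's lemma.
\end{proof}

\subsection{The construction}

We use two parameters, to be fixed at the end: $\varrho\le\frac18$, which is a power of $\frac12$, and $M\ge1$. Put $\kappa:=4^{-M-1}$. Constants $C$ depend only on $k$, and constants $C_\varrho$ depend only on $k$ and $\varrho$. Neither depends on $M$.

\medskip\noindent\textbf{Step 1: splitting the dyadic pieces.}
Split each field $w=w_{j,i,l}$ of Lemma \ref{lem:dj} as $w'+w''$, where $w'=2w/(2+u_j)$. By Lemma \ref{lem:exit}, $|w'|\le C$ and $|w''|\le Cu_j$. Accordingly,
\begin{equation}\label{eq:ab}
r_j^{i-k}D^id_j=a_{j,i}+b_{j,i},\qquad
a_{j,i}:=\sum_lr_j^l\delta^lP_{t_j}w'_{j,i,l},\quad b_{j,i}:=\sum_lr_j^l\delta^lP_{t_j}w''_{j,i,l}.
\end{equation}
These functions are smooth. Set
\[
a_j^*:=\sum_{i\le k}\big(|a_{j,i}|+r_j|Da_{j,i}|\big),\qquad b_j^*:=\sum_{i\le k}|b_{j,i}|,\qquad
Y_j:=\{P_{2t_j}\one_A\ge\tfrac12\}.
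\]
Since $\one_{Y_j}\le16(P_{2t_j}\one_A)^4$, hypercontractivity \eqref{eq:hyper} gives $(P_{t_j}\one_{Y_j})^{1/2}\le4P_{3t_j}\one_A$. By \eqref{eq:weighted} and Lemma \ref{lem:exit},
\begin{equation}\label{eq:b}
\sum_j\E[\one_{Y_j}b_j^*]\le C\sum_j\E[u_jP_{3t_j}\one_A]\le C\alpha .
\end{equation}

\medskip\noindent\textbf{Step 2: the exceptional set.}
Define the open sets
\[
Z:=U\cup\bigcup_j\{b_j^*>1\},\qquad O:=\{P_*\one_Z>\kappa\}.
\]
A point outside $\{P_*\one_U>\frac12\}$ lies in every $Y_j$. So \eqref{eq:U}, \eqref{eq:b} and \eqref{eq:max} give $\gamma(Z)\le C\alpha$, and then $\gamma(O)\le C\kappa^{-2}\alpha$.

By \eqref{eq:grad}, Lemma \ref{lem:scale} applies to $\beta_l:=P_{t_l}\one_O$, with $B$ depending only on $k$. Let $\theta$ be the resulting function. For an open set $E$ we have $P_t\one_E\to1$ on $E$ as $t\downarrow0$. Hence
\[
U\subset Z\subset O\subset\{\theta>0\}\subset\{P_*\one_O>\tfrac14\},
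\]
and by \eqref{eq:max},
\begin{equation}\label{eq:size}
\gamma(\theta>0)\le C\kappa^{-2}\alpha .
\end{equation}

Let $x\in\Lambda_j(3)$, and define $l$ by $r_l=4\varrho r_j$. Then $t_l=16\varrho^2t_j\le t_j/4$. As $\theta(x)<r_l$, Lemma \ref{lem:scale}(b) gives $P_{t_l}\one_{O^c}(x)>\frac12$. For $s\ge t_j$ we have $s-t_l\ge3t_l$, so the definition of $O$ and reverse hypercontractivity \eqref{eq:reverse} yield
\[
\kappa\ge P_{t_l}\big(\one_{O^c}\,P_{s-t_l}\one_Z\big)(x)\ge\tfrac14\big(P_s\one_Z(x)\big)^2 .
\]
Since $O^c\subset A$ and $2\sqrt\kappa=2^{-M}$, we have shown that
\begin{equation}\label{eq:layer}
P_{16\varrho^2t_j}\one_A\ge\tfrac12\quad\text{and}\quad P_s\one_Z\le2^{-M}\ \ (s\ge t_j)\qquad\text{on }\Lambda_j(3).
\end{equation}
Taking $s=2t_j$ shows that $\Lambda_j(3)\subset Y_j$.

\medskip\noindent\textbf{Step 3: the terms $S_jF$.}
By \eqref{eq:Sj} and Lemma \ref{lem:exit}, $|S_jF|_k\le C(1+u_j)$. The first inequality in \eqref{eq:layer} and Lemma \ref{lem:exit} with $a=16\varrho^2$ give
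\begin{equation}\label{eq:top}
\sum_j\E[\one_{\Lambda_j}u_j]\le2\sum_j\E\big[u_jP_{16\varrho^2t_j}\one_A\big]\le C\varrho\,\alpha .
\end{equation}

\medskip\noindent\textbf{Step 4: the terms $a_{j,i}$.}
Lemma \ref{lem:scale}(c) provides a cutoff $\eta$ that equals $1$ on $\Lambda_j(4)$, vanishes with its derivatives outside $\Lambda_j(5)$, and satisfies $|D^m\eta|\le C_\varrho r_j^{-m}$ for $m\le k+1$. Let $w'=w'_{j,i,l}$. As $|w'|\le C$, \eqref{eq:grad} gives
\[
|D^m(\eta P_{t_j}w')|\le C_\varrho r_j^{-m}\one_{\Lambda_j(5)}\qquad(m\le k+1).
\]
By \eqref{eq:div}, for $m=0,1$,
\[
r_j^{l+m}\big\|D^m\delta^l(\eta P_{t_j}w')\big\|_{L^2}\le C_\varrho\,\gamma(\Lambda_j(5))^{1/2}.
\]
On a neighbourhood of $\Lambda_j(3)$ the factor $\eta$ may be omitted, because $\delta$ is a differential operator. Summing and using \eqref{eq:size}, we obtain
\begin{equation}\label{eq:a}
\sum_j\E\big[\one_{\Lambda_j(3)}(a_j^*)^2\big]\le C_\varrho\sum_j\gamma(\Lambda_j(5))\le C_\varrho\,\kappa^{-2}\alpha .
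\end{equation}

\medskip\noindent\textbf{Step 5: the terms $b_{j,i}$ with $i<k$.}
Take cutoffs $0\le\eta_j\le1$ that equal $1$ on $\Lambda_j$, vanish outside $\Lambda_j(3)$, and satisfy $|D\eta_j|\le C_\varrho/r_j$. Put
\[
v_{j,i}:=\eta_j\big(|b_{j,i}|-\kappa^{-2}\big)^+,\qquad T_j:=\Lambda_j(3)\cap\{b_j^*>\kappa^{-2}\}.
\]
The function $v_{j,i}$ is locally Lipschitz, and $0\le v_{j,i}\le\one_{T_j}b_j^*$. Since $i<k$, differentiating \eqref{eq:ab} gives
\[
r_jDb_{j,i}=b_{j,i+1}+a_{j,i+1}-r_jDa_{j,i}.
\]
Therefore $r_j|Dv_{j,i}|\le C_\varrho\one_{T_j}(a_j^*+b_j^*)$ a.e. As $T_j\subset Y_j$, \eqref{eq:b} and Markov's inequality give $\sum_j\gamma(T_j)\le C\kappa^2\alpha$. By \eqref{eq:b}, \eqref{eq:a} and the Cauchy--Schwarz inequality,
\[
\sum_jr_j\,\E|Dv_{j,i}|\le C_\varrho\Big(\alpha+(\kappa^2\alpha)^{1/2}(\kappa^{-2}\alpha)^{1/2}\Big)\le C_\varrho\,\alpha .
\]
The height $\kappa^{-2}$ was chosen to make this bound independent of $M$. In particular $v_{j,i}\in W^{1,1}$. Moreover $T_j\subset Z\cap\Lambda_j(3)$, so \eqref{eq:layer} gives $P_{t_j}\one_{T_j}\le2^{-M}$ on $T_j$. Lemma \ref{lem:thin} now yields
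\begin{equation}\label{eq:low}
\sum_j\sum_{i<k}\E v_{j,i}\le C_\varrho M^{-1/2}\alpha .
\end{equation}

\medskip\noindent\textbf{Step 6: conclusion.}
On $\Lambda_j$ we have $r_j^{i-k}|D^id_j|\le a_j^*+\kappa^{-2}+v_{j,i}$ for $i<k$. So the function $\Gamma$ of Lemma \ref{lem:glue} satisfies $\Gamma\le C_\varrho\kappa^{-2}+\Gamma_1+\Gamma_2$, where
\[
\Gamma_1:=C\sum_j\one_{\Lambda_j}u_j+C_\varrho\sum_j\sum_{i<k}v_{j,i},\qquad
\Gamma_2:=C_\varrho\sum_j\one_{\Lambda_j}a_j^* .
\]
By \eqref{eq:top}, \eqref{eq:low}, \eqref{eq:a} and the bounded overlap of the layers,
\[
\E\Gamma_1\le\big(C\varrho+C_\varrho M^{-1/2}\big)\alpha,\qquad\E\Gamma_2^2\le C_\varrho\kappa^{-2}\alpha .
\]
Thus Lemma \ref{lem:glue} applies. It gives $G\in W^{k,1}$ with $\gamma(F\ne G)\le C\kappa^{-2}\alpha$, by \eqref{eq:size}. Since $\{\theta=0\}\subset A$, \eqref{eq:U} shows that
\[
|G|_k\le K_0+C_0\Gamma_1+C_0\Gamma_2,\qquad K_0=K_0(k,\varrho,M),\quad C_0=C_0(k).
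\]
Choose first $\varrho$ and then $M$, depending only on $k$, so that $C_0\E\Gamma_1\le\alpha/4$. For $K>K_0$,
\[
\E(|G|_k-K)^+\le C_0\,\E\Gamma_1+\frac{C_0^2\,\E\Gamma_2^2}{K-K_0}\le\frac\alpha4+\frac{C_\varrho\kappa^{-2}}{K-K_0}\,\alpha .
\]
Both conclusions of Proposition \ref{prop:half} hold once $K=K(k)$ is large enough.\qed

\appendix
\section{The Ornstein--Uhlenbeck semigroup}\label{app}

On $\R^n$ we use the pointwise version $P_tv(x)=\int v(e^{-t}x+\sqrt{1-e^{-2t}}\,y)\,\gamma(dy)$. For $t>0$, the kernel of $P_t$ with respect to $\gamma$ and all its $x$-derivatives are bounded, locally uniformly in $x$. Hence $P_t$ is continuous from $L^1(\gamma)$ into $C^\infty(\R^n)$. The usual commutation relations are
\begin{equation}\label{eq:comm}
\begin{gathered}
DP_t=e^{-t}P_tD,\qquad P_t\delta=e^{-t}\delta P_t,\qquad DN=(N+1)D,\\
\delta^lD^l=N(N-1)\cdots(N-l+1).
\end{gathered}
\end{equation}

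\paragraph{Derivative bounds.}
Bessel's inequality for Hermite polynomials gives $|\E D^lf|^2\le l!\,\E|f|^2$ for Hilbert-valued $f$; see \cite{AMR22}. Apply it to $f(y)=v(e^{-t}x+\sqrt{1-e^{-2t}}\,y)$. For smooth $v$, and then by approximation for all bounded $v$, we get
\begin{equation}\label{eq:grad}
|D^lP_tv|^2\le l!\,(e^{2t}-1)^{-l}P_t|v|^2\le l!\,(2t)^{-l}P_t|v|^2 .
\end{equation}
Let $w\in C_b^\infty$, and let $|v|\le\one_Y$ for a Borel set $Y$. Then $\E\langle v,P_t\delta^lw\rangle=\E\langle D^lP_tv,w\rangle$. Taking the supremum over $v$ and using \eqref{eq:comm} and \eqref{eq:grad}, we obtain
\begin{equation}\label{eq:weighted}
\E\big[\one_Y|\delta^lP_tw|\big]\le e^{lt}\sqrt{l!}\,(2t)^{-l/2}\,\E\big[(P_t\one_Y)^{1/2}|w|\big].
\end{equation}
This extends to $w\in L^1$ by Fatou's lemma. In particular $\E|P_t\delta w|\le(2t)^{-1/2}\E|w|$ for $w\in C_b^\infty$. Since $f-P_tf=\int_0^tP_s\delta Df\,ds$ for $f\in C_b^\infty$, density gives
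\begin{equation}\label{eq:pseudo}
\E|f-P_tf|\le\sqrt{2t}\ \E|Df|\qquad(f\in W^{1,1}).
\end{equation}

\paragraph{Meyer's inequalities.}
For $1<p<\infty$, the operator $\mI=(I+N)^{-k/2}$ maps $L^p$ onto $W^{k,p}$, and
\begin{equation}\label{eq:meyer}
C_{k,p}^{-1}\|h\|_{L^p}\le\|\mI h\|_{k,p}\le C_{k,p}\|h\|_{L^p}.
\end{equation}
Also, for integers $l,m\ge0$,
\begin{equation}\label{eq:div}
\|\delta^lw\|_{m,2}\le C_{l,m}\|w\|_{l+m,2}.
\end{equation}
See \cite{Mey84,Sug85} and \cite[\S1.5]{Nua06}. These results hold for $\mH=\mV=\ell^2$, so the constants depend on neither dimension.

\paragraph{Maximal inequalities.}
For $v\ge0$ let $P_*v=\sup_{t>0}P_tv$. Then
\begin{equation}\label{eq:max}
\|P_*v\|_{L^p}\le C_p\|v\|_{L^p}\quad(1<p<\infty),\qquad\gamma\big(\sup_jR_jv>1\big)\le C\,\E v .
\end{equation}
The first is Stein's maximal theorem for symmetric Markov semigroups \cite[Chapter III]{Ste70}. The second follows from the Hopf--Dunford--Schwartz theorem \cite[\S VIII.7]{DS58}, because $R_j$ is an average of the means $t^{-1}\int_0^tP_s\,ds$.

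\paragraph{Hypercontractivity.}
Let $(\xi,\xi')$ be standard Gaussian vectors, jointly Gaussian with cross-covariance $\rho I$, $\rho\ge0$. Nelson's theorem \cite{Nel73} gives $\|\E[f(\xi')\mid\xi]\|_{L^4}\le\|f(\xi')\|_{L^2}$ if $\rho^2\le\frac13$. Borell's reverse inequality \cite{Bor82}, together with the reverse H\"older inequality, gives $\P(\xi\in E,\ \xi'\in E')\ge\gamma(E)^2\gamma(E')^2$ if $\rho^2\le\frac14$.

For the Ornstein--Uhlenbeck process started at a fixed point, the pair $(X_t,X_{t+s})$ is of this form after centring and normalizing each vector, with
\[
\rho^2=\frac{e^{2t}-1}{e^{2(t+s)}-1}\le\frac t{t+s}.
\]
Hence, for Borel sets $E,E'$ and at every point of $\R^n$,
\begin{align}
P_t\big[(P_s\one_E)^4\big]&\le(P_{t+s}\one_E)^2&&(s\ge2t),\label{eq:hyper}\\
P_t\big[\one_E\,P_s\one_{E'}\big]&\ge(P_t\one_E)^2\,(P_{t+s}\one_{E'})^2&&(s\ge3t).\label{eq:reverse}
\end{align}

\begin{thebibliography}{GMST99}

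\bibitem[AF84]{AF84} E. Acerbi and N. Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.

\bibitem[AMR22]{AMR22} D. Addona, M. Muratori and M. Rossi. On the equivalence of Sobolev norms in Malliavin spaces. \emph{J. Funct. Anal.} 283 (2022), 109600.

\bibitem[Alb91]{Alb91} G. Alberti. A Lusin type theorem for gradients. \emph{J. Funct. Anal.} 100 (1991), 110--118.

\bibitem[ABT18]{ABT18} L. Ambrosio, E. Bru\`e and D. Trevisan. Lusin-type approximation of Sobolev by Lipschitz functions, in Gaussian and $\mathrm{RCD}(K,\infty)$ spaces. \emph{Adv. Math.} 339 (2018), 426--452.

\bibitem[Bor82]{Bor82} C. Borell. Positivity improving operators and hypercontractivity. \emph{Math. Z.} 180 (1982), 225--234.

\bibitem[CZ61]{CZ61} A. P. Calder\'on and A. Zygmund. Local properties of solutions of elliptic partial differential equations. \emph{Studia Math.} 20 (1961), 171--225.

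\bibitem[CCLZ26]{CCLZ26} F. Chen, S. Chewi, J. Lu and M. S. Zhang. Sharp Gaussian divergence and Bernstein--Markov inequalities. arXiv:2609.32851, 2026.

\bibitem[DS79]{DS79} R. DeVore and K. Scherer. Interpolation of linear operators on Sobolev spaces. \emph{Ann. of Math.} 109 (1979), 583--599.

\bibitem[DS58]{DS58} N. Dunford and J. T. Schwartz. \emph{Linear Operators, Part I}. Interscience, 1958.

\bibitem[GMST99]{GMST99} J. Garc\'ia-Cuerva, G. Mauceri, P. Sj\"ogren and J. L. Torrea. Higher-order Riesz operators for the Ornstein--Uhlenbeck semigroup. \emph{Potential Anal.} 10 (1999), 379--407.

\bibitem[GM26]{GM26} C. E. Guti\'errez and J. Manfredi. A direct obstacle proof of a dimension-free weak-type $(1,1)$ bound for the Gaussian Riesz transforms. arXiv:2610.26478, 2026.

\bibitem[Haj93]{Haj93} P. Haj\l asz. Change of variables formula under minimal assumptions. \emph{Colloq. Math.} 64 (1993), 93--101.

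\bibitem[Kus82]{Kus82} S. Kusuoka. The nonlinear transformation of Gaussian measure on Banach space and its absolute continuity I. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 29 (1982), 567--597.

\bibitem[Led94]{Led94} M. Ledoux. Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. \emph{Bull. Sci. Math.} 118 (1994), 485--510.

\bibitem[Liu77]{Liu77} F.-C. Liu. A Luzin type property of Sobolev functions. \emph{Indiana Univ. Math. J.} 26 (1977), 645--651.

\bibitem[Mey84]{Mey84} P.-A. Meyer. Transformations de Riesz pour les lois gaussiennes. In \emph{S\'eminaire de Probabilit\'es XVIII}, Lecture Notes in Math. 1059, 179--193. Springer, 1984.

\bibitem[Nel73]{Nel73} E. Nelson. The free Markoff field. \emph{J. Funct. Anal.} 12 (1973), 211--227.

\bibitem[Nua06]{Nua06} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, second edition. Springer, 2006.

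\bibitem[OSS26]{OSS26} Y. Ouyang, D. Spector and C. B. Stockdale. A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068, 2026.

\bibitem[Ram74]{Ram74} R. Ramer. On nonlinear transformations of Gaussian measures. \emph{J. Funct. Anal.} 15 (1974), 166--187.

\bibitem[Sha19]{Sha19} A. Shaposhnikov. A note on Lusin-type approximation of Sobolev functions on Gaussian spaces. arXiv:1908.10183, 2019.

\bibitem[Ste70]{Ste70} E. M. Stein. \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press, 1970.

\bibitem[Sug85]{Sug85} H. Sugita. Sobolev spaces of Wiener functionals and Malliavin's calculus. \emph{J. Math. Kyoto Univ.} 25 (1985), 31--48.

\bibitem[UZ00]{UZ00} A. S. \"Ust\"unel and M. Zakai. \emph{Transformation of Measure on Wiener Space}. Springer, 2000.

\bibitem[Wan26]{Wan26} Z. Wang. On the equivalence of Sobolev norms in infinite dimensions. arXiv:2608.24702, 2026.

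\bibitem[Wel73]{Wel73} J. C. Wells. Differentiable functions on Banach spaces with Lipschitz derivatives. \emph{J. Differential Geom.} 8 (1973), 135--152.

\bibitem[Whi34]{Whi34} H. Whitney. Analytic extensions of differentiable functions defined in closed sets. \emph{Trans. Amer. Math. Soc.} 36 (1934), 63--89.

\end{thebibliography}
\end{document}
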